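# Cellular spaces of two-complexes and of Moore spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a connected two-complex or a simply connected Moore space. We characterize the $M$-cellular spaces by their bottom homotopy group and explicit conditions on their homology. This determines exactly when the "naive characterization" of Rodríguez and Scherer holds. We also prove that an abelian group is the fundamental group of a two-dimensional Moore space if and only if it is locally cyclic. Together these results answer both questions left open in their paper.

## 1. Introduction

### Setting

Spaces are pointed and have the homotopy type of CW complexes. Homology is integral unless coefficients are shown. For an abelian group $D$, we write $tD$ for its torsion subgroup and $t_pD$ for its $p$-primary part.

Fix $n\ge 1$ and a CW complex $M$ with one vertex and all other cells in dimensions $n$ and $n+1$. No finiteness is assumed. Up to homotopy this covers all connected two-complexes ($n=1$) and all Moore spaces $M(A,n)$ with $n\geq2$. Put
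$$G=\pi_nM,\qquad A=H_nM=G_{\rm ab}.$$

A space is *$M$-cellular* if it lies in the smallest class that contains $M$ and is closed under weak equivalences and pointed homotopy colimits [DF]. A group is *$G$-cellular* if it lies in the smallest class that contains $G$ and is closed under colimits. These colimits are taken in groups if $n=1$, and in abelian groups if $n\ge2$.

Suppose that $M$ is a *Moore space*, meaning that $H_{n+1}M=0$. Let $J$ be the set of primes $p$ for which $A$ is uniquely $p$-divisible, and let $J'$ be its complement. As in [Bo, RS2], put
$$R=\mathbb Z_{(J)}\ \text{ if $A$ is torsion},\qquad R=\bigoplus_{p\in J}\mathbb Z/p\ \text{ otherwise}.$$
A space $X$ is *$HR$-acyclic* if $\tilde H_*(X;R)=0$. In the first case this says that $\tilde H_*X$ is $J'$-torsion. In the second it says that $\tilde H_*X$ is uniquely $p$-divisible for all $p\in J$.

If $H_{n+1}M\neq0$, put $R=0$. In every case $M$ itself is $HR$-acyclic.

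### Previous results

For a two-dimensional Moore space $M$, Rodríguez and Scherer [RS2] studied the *naive characterization*:

> $X$ is $M$-cellular if and only if $\pi_1X$ is $G$-cellular and $X$ is $HR$-acyclic.

They obtained the following results.

* The statement becomes true after adding a third condition: the second homology group of the cofibre of $\bigvee_{[M,X]}M\to X$ must be $A$-radical (Theorem 1.5). This condition involves all maps $M\to X$. For simply connected $X$ it leads to their notion of a quasi $G$-radical group, defined by a universal extension.
* The third condition can be dropped if $H_2X$ is $A$-radical or $\pi_2X$ is quasi $G$-radical (Theorem 1.11, Proposition 1.13).
* The naive characterization holds if $G$ is a subring of $\mathbb Q$ or a reduced torsion abelian group (Theorems 2.6, 2.11).
* It holds for simply connected $X$ if $G$ is a subgroup of $\mathbb Q$ or a torsion abelian group (Theorems 2.4, 2.15).
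* It fails for $G=\mathbb Z[1/p]*\mathbb Z/p$ (Theorem 3.2).

They asked two questions.

**Question 2.2 of [RS2].** If a two-dimensional Moore space has abelian fundamental group, must that group be a quotient of a subgroup of $\mathbb Q$? In particular, can it be $\mathbb Z(p^\infty)\oplus \mathbb Z(p^\infty)$?

**Question 3.3 of [RS2].** Does the naive characterization hold whenever $G$ is abelian? This was open even for $G=\mathbb Z(p^\infty)$.

Moore spaces of finite cyclic groups had been treated in [Bl, Ch, CHR, RS1]. More recently, Flores and Rodríguez [FR] developed the corresponding closed classes of groups. Carrión Santiago, Flores and Scherer [CFS] determined the cellular spaces for certain universal Moore spaces with torsion homology. To my knowledge, neither question has been answered.

### New results

**Definition.** A prime $p$ is *exceptional* for a Moore space $M$ if

* $t_pA$ is nonzero and has bounded exponent, and
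* $A/tA$ is nonzero and $p$-divisible.

If $H_{n+1}M\ne0$, no prime is exceptional.

**Theorem A.** *A space $X$ is $M$-cellular if and only if*

1. *$X$ is $(n-1)$-connected and $\pi_nX$ is $G$-cellular;*
2. *$X$ is $HR$-acyclic;*
3. *$H_{n+1}X/tH_{n+1}X$ is $p$-divisible for every exceptional prime $p$.*

Thus the third condition of [RS2, Theorem 1.5] is replaced by a divisibility condition on one homology group of $X$. The case $H_{n+1}M\neq 0$ is the easy one and is included for completeness.

**Corollary B.** *The following are equivalent.*

* *(i) Conditions (1) and (2) characterize the $M$-cellular spaces.*
* *(ii) Every $n$-connected $HR$-acyclic space is $M$-cellular.*
* *(iii) There is no exceptional prime.*

*In particular, the naive characterization holds for all spaces whenever $G_{\rm ab}$ is torsion, torsion-free, or finitely generated.*

**Theorem C.** *Let $M$ be a connected two-complex with $H_2M=0$, and let $G=\pi_1M$. Every abelian subgroup of $G$ that meets $[G,G]$ trivially is locally cyclic.*

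*Consequently, an abelian group is the fundamental group of a two-dimensional Moore space if and only if it is a quotient of a subgroup of $\mathbb Q$.*

**Corollary D.** *The naive characterization holds for every two-dimensional Moore space with abelian fundamental group.*

Theorem C answers Question 2.2, and Corollary D answers Question 3.3. We also classify the quasi $G$-radical groups (Corollary 2.3).

Apart from standard homotopy theory and abelian group theory [Fu], we use one result. Here $P_{\Sigma M}$ denotes nullification and $CW_M$ denotes cellularization.

**Chachólski's theorem** [Ch, Theorem 20.5]. *Let $X$ be connected, and let $C$ be the homotopy cofibre of the evaluation map $\bigvee_{[M,X]}M\to X$. Then $CW_MX$ is the homotopy fibre of $X\to P_{\Sigma M}C$. In particular, $X$ is $M$-cellular if $P_{\Sigma M}C\simeq *$.*

## 2. The algebraic core

In this section $M$ is a Moore space, and only the abelian group $A$ matters. An abelian group $B$ is *$A$-null* if $\operatorname{Hom}(A,B)=0$. Call an abelian group $D$ *admissible* if:

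* for $A$ torsion: $D$ is $J'$-torsion;
* for $A$ not torsion: $D$ is $p$-divisible for all $p\in J$, and $D/tD$ is $p$-divisible for all exceptional $p$.

Quotients of admissible groups are admissible.

**Proposition 2.1.** *Let $I\subseteq K\subseteq B$ be abelian groups, with $B$ $A$-null and $K$ admissible. If $\operatorname{Ext}(A,I)\to\operatorname{Ext}(A,B)$ is zero, then $I=0$.*

*Proof.* We use two elementary facts, valid for any prime $q$:

(∗) If $A\ne qA$, then $B$ has no $q$-torsion, because $A$ maps onto $\mathbb Z/q$. If $A=qA$, then $t_qA$ is divisible.

Let $d_pB$ be the largest $p$-divisible subgroup of $B$. It is the image of evaluation at $1$, $\operatorname{Hom}(\mathbb Z[1/p],B)\to B$. Note also that the hypothesis on Ext is inherited by direct summands of $A$.

**Step 1. If $t_pA$ is unbounded, then $I\subseteq d_pB$.**

Suppose first that $t_pA$ contains $\mathbb Z(p^\infty)$, which is then a summand of $A$. The sequence
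$$\operatorname{Hom}(\mathbb Z[1/p],B)\to B\to \operatorname{Ext}(\mathbb Z(p^\infty),B)$$
is exact and natural in $B$. On $I$, the second map factors through the zero map $\operatorname{Ext}(\mathbb Z(p^\infty),I)\to \operatorname{Ext}(\mathbb Z(p^\infty),B)$. Hence $I\subseteq d_pB$.

Otherwise $t_pA$ is reduced and unbounded, so it has summands $\mathbb Z/p^k$ for arbitrarily large $k$. These are bounded pure subgroups of $A$, hence summands of $A$. For such $k$, the hypothesis says that $I/p^kI\to B/p^kB$ is zero. Thus $I\subseteq\bigcap_kp^kB$. By (∗), $B$ has no $p$-torsion, so this intersection is $p$-divisible.

**Step 2. The proposition holds if $A$ is torsion.**

If $I\neq0$, it contains an element $b$ of prime order $p\in J'$. Then $t_pA\ne0$, and (∗) shows that $t_pA$ is divisible. So $\mathbb Z(p^\infty)$ is a summand of $A$.

By Step 1 there is a homomorphism $\mathbb Z[1/p]\to B$ with $1\mapsto b$. It factors through $\mathbb Z[1/p]/p\mathbb Z\cong \mathbb Z(p^\infty)$. This gives a nonzero map $A\to B$, a contradiction.

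From now on $A$ is not torsion, and we put $\bar A=A/tA$. Since $A$ contains $\mathbb Z$, it maps nontrivially to every nonzero divisible group. Hence $B$ is reduced.

**Step 3. If $\bar A\ne p\bar A$, then $I\subseteq d_pB$.**

By (∗) and the fact that $B$ is reduced, $\operatorname{Hom}(t_qA,B)=0$ for every prime $q$. So $\operatorname{Hom}(tA,B)=0$, and $\operatorname{Ext}(\bar A,B)\to\operatorname{Ext}(A,B)$ is injective. By naturality, $\operatorname{Ext}(\bar A,I)\to\operatorname{Ext}(\bar A,B)$ is zero. Also $\operatorname{Hom}(\bar A,B)=0$. Therefore the connecting map
$$\partial:\operatorname{Hom}(\bar A,B/I)\longrightarrow\operatorname{Ext}(\bar A,I)$$
is an isomorphism.

The target of $\partial$ is divisible because $\bar A$ is torsion-free. Hence the image $V$ of the evaluation map
$$\operatorname{Hom}(\bar A,B/I)\otimes\bar A\to B/I$$
is divisible. By construction, $\operatorname{Hom}(\bar A,V)=\operatorname{Hom}(\bar A,B/I)$.

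Let $B'\subseteq B$ be the preimage of $V$. In the exact sequence
$$\operatorname{Hom}(\bar A,V)\xrightarrow{\ \partial\ }\operatorname{Ext}(\bar A,I)\to\operatorname{Ext}(\bar A,B')\to\operatorname{Ext}(\bar A,V),$$
the first map is onto and the last group is zero. Thus $\operatorname{Ext}(\bar A,B')=0$. We also have $\operatorname{Hom}(\bar A,B')=0$.

By (∗), $B'$ has no $p$-torsion. The sequence $0\to B'\xrightarrow{p}B'\to B'/pB'\to0$ now gives $\operatorname{Hom}(\bar A,B'/pB')=0$. Since $\bar A$ maps onto $\mathbb Z/p$, this forces $B'=pB'$. Hence $I\subseteq B'\subseteq d_pB$.

**Step 4. For all remaining primes, $I\subseteq d_pB$.**

For these primes $t_pA$ is bounded and $\bar A$ is $p$-divisible. If $t_pA=0$, then $p\in J$, so $K$ is $p$-divisible.

If $t_pA\ne0$, then $p$ is exceptional, so $K/tK$ is $p$-divisible. Moreover $t_pA$ is not divisible, so $B$ has no $p$-torsion by (∗). Thus $tK$ is $p$-divisible, and therefore so is $K$.

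In both cases $I\subseteq K\subseteq d_pB$.

**Step 5. Conclusion.**

Let $b\in I$. For every prime $p$ we have a homomorphism $\mathbb Z[1/p]\to B$ with $1\mapsto b$. The sum of all the groups $\mathbb Z[1/p]$, amalgamated along $\mathbb Z$, is $\mathbb Q$, because $\mathbb Q/\mathbb Z=\bigoplus_p\mathbb Z[1/p]/\mathbb Z$. We obtain a homomorphism $\mathbb Q\to B$ with $1\mapsto b$. Since $B$ is reduced, $b=0$. ∎

Exceptional primes are detected by the $p$-adic integers $\hat{\mathbb Z}_p$, as in the example of [RS2, Theorem 3.2].

**Lemma 2.2.** *For any abelian group $D$, we have $\operatorname{Hom}(D,\hat{\mathbb Z}_p)=0$ if and only if $D/tD$ is $p$-divisible. If $p$ is exceptional and $p^e\,t_pA=0$, then $\hat{\mathbb Z}_p$ is $A$-null and $p^e\operatorname{Ext}(A,\hat{\mathbb Z}_p)=0$.*

*Proof.* The group $\mathbb Z(p^\infty)$ is injective, with endomorphism group $\hat{\mathbb Z}_p$. The derived tensor–Hom adjunction therefore gives
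$$\operatorname{Hom}(D,\hat{\mathbb Z}_p)\cong\operatorname{Hom}(D\otimes\mathbb Z(p^\infty),\mathbb Z(p^\infty)),\qquad
\operatorname{Ext}(D,\hat{\mathbb Z}_p)\cong\operatorname{Hom}(t_pD,\mathbb Z(p^\infty)).$$
The $p$-group $D\otimes\mathbb Z(p^\infty)$ is the increasing union of the groups $(D/tD)\otimes\mathbb Z/p^k$. It vanishes exactly when $D/tD$ is $p$-divisible. All the assertions follow. ∎

An abelian group is *$A$-radical* if it has no nonzero map to an $A$-null group. The *universal extension* of $D$ is the extension
$$0\to D\to E\to\bigoplus_{\alpha\in\operatorname{Ext}(A,D)}A\to0$$
whose component at $\alpha$ is $\alpha$.

**Corollary 2.3.** *The group $E$ is $A$-radical if and only if $D$ is admissible. Thus the quasi $G$-radical groups of [RS2, Definition 1.7] are exactly the admissible groups.*

*Proof.* Let $B$ be $A$-null. The Hom–Ext sequence identifies $\operatorname{Hom}(E,B)$ with the group of maps $\varphi:D\to B$ such that $\operatorname{Ext}(A,\varphi)=0$.

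Suppose that $D$ is admissible and $\varphi$ is such a map. Since $\operatorname{Ext}(A,D)\to\operatorname{Ext}(A,\varphi D)$ is onto, Proposition 2.1 applies with $I=K=\varphi D$. So $\varphi=0$.

Suppose that $D$ is not admissible. Then one of the following is a nonzero map of this kind.

* If $A$ is torsion, take $D\to D\otimes\mathbb Z_{(J)}$.
* If $D\neq pD$ for some $p\in J$, take a surjection $D\to\mathbb Z/p$.
* If $D/tD$ is not $p$-divisible for an exceptional $p$, take $p^e\psi$ with $0\neq\psi:D\to\hat{\mathbb Z}_p$, using Lemma 2.2.

The definition in [RS2] also requires $D$ to be radical for $\bigoplus_{p\in J'}\mathbb Z/p$ if $A$ is torsion, and for $\mathbb Z[J^{-1}]$ otherwise. Every admissible group has this property. ∎

## 3. A cohomological criterion

We return to a general $M$ as in Section 1. Call a class $\xi\in H^{n+1}(X;B)$ *invisible* if $B$ is $A$-null and $f^*\xi=0$ for every map $f:M\to X$.

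Proposition 3.2 below is a cohomological form of the criterion in [RS2, Theorem 1.5], which rests on [Bo, §7] and [RS1]. We prove it in the generality we need.

**Lemma 3.1.** *Let $\pi$ be an abelian group with $\tilde H^*(M;\pi)=0$. Then $\tilde H^*(C;\pi)=0$ for every $HR$-acyclic space $C$.*

*Proof.* The group $H_{n+1}M$ is free. If it is nonzero, the universal coefficient theorem gives $\pi=0$.

Otherwise the hypothesis says that $\operatorname{RHom}(A,\pi)=0$. Hence $\operatorname{RHom}(A\otimes^LW,\pi)=0$ for every abelian group $W$. It suffices to prove $\operatorname{RHom}(D,\pi)=0$ for each reduced homology group $D$ of $C$.

For $p\in J'$, the complex $A\otimes^L\mathbb Z/p$ is a nonzero sum of shifts of $\mathbb Z/p$. So $\operatorname{RHom}(\mathbb Z/p,\pi)=0$, which means that $p$ is invertible on $\pi$. Thus $\pi$ is a $\mathbb Z_{(J)}$-module, and $\operatorname{RHom}(-,\pi)$ vanishes on $J'$-torsion groups. This settles the case where $A$ is torsion.

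If $A$ is not torsion, taking $W=\mathbb Q$ gives $\operatorname{RHom}(\mathbb Q,\pi)=0$. In this case $D$ is a $\mathbb Z[J^{-1}]$-module, so the kernel and cokernel of $D\to D\otimes\mathbb Q$ are $J'$-torsion. Hence $\operatorname{RHom}(D,\pi)=0$. ∎

Every homomorphism $G\to\pi_nX$ is induced by a map $M\to X$. Indeed, the homomorphism prescribes the map on the $n$-cells, and the map then extends over the $(n+1)$-cells.

**Proposition 3.2.**

*(a) An $M$-cellular space has no nonzero invisible class.*

*(b) Let $X$ be $(n-1)$-connected and $HR$-acyclic, with $\pi_nX$ generated by homomorphic images of $G$. If $X$ has no nonzero invisible class, then $X$ is $M$-cellular.*

*Proof.* (a) Let $X$ be $M$-cellular, and let $F$ be the homotopy fibre of an invisible class $\xi:X\to K(B,n+1)$. The induced map
$$\operatorname{map}_*(M,X)\to\operatorname{map}_*(M,K(B,n+1))$$
lands in the component of the constant map. That component is weakly contractible, because $\tilde H^j(M;B)=0$ for $j\le n$.

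So $\operatorname{map}_*(W,F)\to\operatorname{map}_*(W,X)$ is a weak equivalence for $W=M$. The class of such $W$ is closed under pointed homotopy colimits, so it contains $X$. Thus $F\to X$ has a homotopy section, and $\xi=0$.

(b) Let $C$ be the cofibre in Chachólski's theorem, and put $Y=P_{\Sigma M}C$. The space $C$ is $HR$-acyclic. It is obtained from $X$ by attaching cells of dimension at least $n+1$, which kill all images of $G$ in $\pi_nX$. So $C$ is $n$-connected. The space $Y$ is obtained from $C$ by attaching cones on spaces $\Sigma^kM$ with $k\ge1$, so it is also $n$-connected.

Write $M$ as the cofibre of a map $W_1\to W_0$ between wedges of $n$-spheres. This gives a fibre sequence
$$\operatorname{map}_*(M,Y)\to\operatorname{map}_*(W_0,Y)\to\operatorname{map}_*(W_1,Y).$$
For $i\ge n+1$, the second map induces on $\pi_{i-n}$ the cellular coboundary $C^n(M;\pi_iY)\to C^{n+1}(M;\pi_iY)$. Since $Y$ is $\Sigma M$-null, $\pi_k\operatorname{map}_*(M,Y)=0$ for $k\ge1$. So this coboundary is injective for $i=n+1$ and bijective for $i\ge n+2$. In other words,
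$$B:=\pi_{n+1}Y\ \text{ is $A$-null},\qquad \tilde H^*(M;\pi_iY)=0\ \text{ for } i\ge n+2 .$$

By Lemma 3.1, $\tilde H^*(C;\pi_iY)=0$ for $i\ge n+2$. The exact sequence
$$0=\prod_{[M,X]} H^n(M;B)\to H^{n+1}(C;B)\to H^{n+1}(X;B)\to\prod_{[M,X]} H^{n+1}(M;B)$$
identifies $H^{n+1}(C;B)$ with the group of invisible classes with coefficients in $B$. This group is zero by hypothesis.

Thus $\operatorname{map}_*(C,K(\pi_iY,i))$ is weakly contractible for every $i$. Induction up the Postnikov tower of $Y$, followed by passage to the homotopy limit, shows that $\operatorname{map}_*(C,Y)$ is weakly contractible. The universal property of nullification gives $\operatorname{map}_*(Y,Y)\simeq\operatorname{map}_*(C,Y)$, so $Y\simeq*$. Chachólski's theorem completes the proof. ∎

## 4. Proofs of Theorem A and Corollary B

### Necessity

Let $X$ be $M$-cellular. The class of spaces satisfying (1) and (2) contains $M$. It is closed under wedges, homotopy pushouts and telescopes, by the van Kampen, Hurewicz and Mayer–Vietoris theorems. It is therefore closed under pointed homotopy colimits, and it contains $X$.

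For (3), let $p$ be exceptional, with $p^e\,t_pA=0$. By Lemma 2.2, $\hat{\mathbb Z}_p$ is $A$-null, and $p^e$ annihilates $H^{n+1}(M;\hat{\mathbb Z}_p)=\operatorname{Ext}(A,\hat{\mathbb Z}_p)$. Hence $p^e\xi$ is invisible for every $\xi\in H^{n+1}(X;\hat{\mathbb Z}_p)$.

By Proposition 3.2(a), $p^e$ annihilates $H^{n+1}(X;\hat{\mathbb Z}_p)$. Its quotient $\operatorname{Hom}(H_{n+1}X,\hat{\mathbb Z}_p)$ is torsion-free, and therefore zero. Lemma 2.2 gives (3).

### Sufficiency

Assume (1)–(3), and put $N=\pi_nX$. The class of groups generated by images of $G$ is closed under colimits, so it contains $N$. By Proposition 3.2(b), it suffices to show that every invisible class $\xi\in H^{n+1}(X;B)$ is zero.

**Step 1. The class $\xi$ vanishes on $\pi_{n+1}X$.**

Let $\varphi:H_{n+1}X\to B$ be evaluation of $\xi$, and let $h$ be the Hurewicz map. Put
$$I=\varphi h(\pi_{n+1}X)\ \subseteq\ K=\varphi(H_{n+1}X)\ \subseteq\ B.$$
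We claim that $H^{n+1}(M;I)\to H^{n+1}(M;B)$ is zero.

Let $c$ be a cellular $(n+1)$-cochain on $M$ with values in $I$. For each $(n+1)$-cell $\sigma$, choose $\alpha_\sigma\in\pi_{n+1}X$ with $\varphi h(\alpha_\sigma)=c(\sigma)$. The composite
$$M\to M/M^{(n)}=\bigvee_\sigma S^{n+1}\xrightarrow{(\alpha_\sigma)}X$$
pulls $\xi$ back to the class of $c$ in $H^{n+1}(M;B)$. This class is zero because $\xi$ is invisible, which proves the claim.

If $H_{n+1}M\ne0$, the claim and the universal coefficient theorem show that the injection $\operatorname{Hom}(H_{n+1}M,I)\to\operatorname{Hom}(H_{n+1}M,B)$ is zero. Since $H_{n+1}M$ is free, $I=0$.

If $H_{n+1}M=0$, the claim says that $\operatorname{Ext}(A,I)\to\operatorname{Ext}(A,B)$ is zero. By (2) and (3), $H_{n+1}X$ is admissible, and so is its quotient $K$. Proposition 2.1 gives $I=0$.

**Step 2. The class $\xi$ is zero.**

The Postnikov map $u:X\to K(N,n)$ is obtained by attaching cells of dimension at least $n+2$. By Step 1, the map $\xi:X\to K(B,n+1)$ extends over these cells. So $\xi=u^*\eta$ for some $\eta:K(N,n)\to K(B,n+1)$. The homotopy fibre of $\eta$ is $K(\tilde N,n)$ for a central extension
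$$0\to B\to\tilde N\to N\to1,$$
where $\tilde N$ is abelian if $n\ge2$.

Let $\rho:G\to N$ be a homomorphism, induced by $f:M\to X$. Since $(uf)^*\eta=f^*\xi=0$, the map $uf$ lifts to the fibre. Thus $\rho$ lifts to $\tilde N$. The lift is unique, because two lifts differ by an element of $\operatorname{Hom}(G,B)=0$.

Hence $\operatorname{Hom}(\Gamma,\tilde N)\to\operatorname{Hom}(\Gamma,N)$ is bijective for $\Gamma=G$. The class of such $\Gamma$ is closed under colimits, so by (1) it contains $N$. The extension therefore splits. It follows that $K(\tilde N,n)\to K(N,n)$ has a homotopy section, so $\eta=0$ and $\xi=0$. This proves Theorem A. ∎

### Proof of Corollary B

Theorem A gives (iii) ⇒ (i). The implication (i) ⇒ (ii) holds because the trivial group is $G$-cellular.

Suppose that $p$ is exceptional. Then $A$ is not torsion and $p\notin J$. The Moore space $M(\mathbb Z[J^{-1}],n+1)$ is $n$-connected and $HR$-acyclic, but it violates (3) at $p$. This proves (ii) ⇒ (iii).

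Finally, it is immediate from the definition that there is no exceptional prime if $A$ is torsion, torsion-free or finitely generated. ∎

## 5. Abelian subgroups of two-dimensional Moore groups

Corollary B alone does not settle Question 3.3. The group $\mathbb Z[1/p]\oplus\mathbb Z/p$ is the fundamental group of a three-dimensional Moore space [Va], and $p$ would be exceptional for any two-dimensional model. Theorem C rules out such a model.

We reduce Theorem C to a statement about *balanced* presentations, that is, finite presentations with equally many generators and relators. The idea is that a nonsingular system of further relations cannot force two elements to commute. This is in the spirit of the Gerstenhaber–Rothaus theorem [GR], although we use only Fox calculus [Fo].

**Proposition 5.1.** *Let $\Gamma$ be a group with a balanced presentation and finite abelianization. Then no subgroup $\mathbb Z/p\times\mathbb Z/p$ of $\Gamma$ injects into $\Gamma_{\rm ab}$.*

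*Proof.* Suppose that $a,b$ generate such a subgroup. Adding $a$ and $b$ as generators, each with a defining relator, gives a balanced presentation
$$\Gamma=\langle a,b,x_1,\dots,x_m\mid r_1,\dots,r_{m+2}\rangle .$$
Let $P$ be the $p$-primary part of $\Gamma_{\rm ab}$, regarded as a quotient of $\Gamma$ and written multiplicatively. We use the same letters for the generators and their images in $P$. Put
$$V=\langle a,b\rangle\cong(\mathbb Z/p)^2\subseteq P,\qquad \Lambda=\mathbb Z_{(p)}[P].$$
Let $\varepsilon:\Lambda\to\mathbb Z_{(p)}$ be the augmentation. Both $\Lambda$ and $\mathbb Z_{(p)}[V]$ are commutative local rings. In each, an element is a unit exactly when its augmentation is a unit.

For a word $w$, let $\nabla w\in\Lambda^{m+2}$ be the row of its Fox derivatives. Let $\Phi$ be the square matrix with rows $\nabla r_i$. We use three standard facts.

* If $w=1$ in $\Gamma$, then $\nabla w$ lies in the row space of $\Phi$.
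* The matrix $\Phi$ annihilates the column $(a-1,\,b-1,\,x_1-1,\dots,x_m-1)^{\mathsf T}$.
* The matrix $\varepsilon(\Phi)$ presents the $\mathbb Z_{(p)}$-module $P$. In particular, $\det\varepsilon(\Phi)$ is a unit times $|P|$.

**Step 1. A normal form for $\Phi$.**

Put $\nu_a=1+a+\dots+a^{p-1}$, and define $\nu_b$ likewise. Since $a^p=b^p=1$ in $\Gamma$, there are rows $c,c'\in\Lambda^{m+2}$ with
$$c\,\Phi=(\nu_a,0,0,\dots,0),\qquad c'\Phi=(0,\nu_b,0,\dots,0).$$

We claim that $c$ and $c'$ are linearly independent modulo the maximal ideal. Suppose that $k\,\varepsilon(c)+l\,\varepsilon(c')=pz$ with $k,l\in\mathbb Z$ and $z\in\mathbb Z_{(p)}^{m+2}$. Multiplying by $\varepsilon(\Phi)$ and cancelling $p$ gives
$$(k,l,0,\dots,0)=z\,\varepsilon(\Phi).$$
So $a^kb^l=1$ in $P$, and $p$ divides both $k$ and $l$. This proves the claim.

Hence $c,c'$ are the first two rows of an invertible matrix $U$ over $\Lambda$. The matrix
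$$\Psi=U\Phi=\begin{pmatrix}\nu_a&0&0\\0&\nu_b&0\\ y&y'&\Delta\end{pmatrix}$$
has the same row space as $\Phi$. Here $y,y'$ are columns and $\Delta$ is an $m\times m$ matrix. Put $\delta=\det\Delta$. Taking determinants shows that $\varepsilon(\delta)$ is a unit times $|P|/p^2=|P/V|$.

**Step 2. The element $\delta$ annihilates no nonzero element of $\mathbb Z_{(p)}[V]$.**

Use bars for images in $\mathbb Z_{(p)}[P/V]$. Since $\bar a=\bar b=1$, the second fact above gives
$$\bar\Delta\,(\bar x_1-1,\dots,\bar x_m-1)^{\mathsf T}=0 .$$
Multiplying by the adjugate of $\bar\Delta$, we get $\bar\delta(\bar x_j-1)=0$ for all $j$. The $\bar x_j$ generate $P/V$, so
$$\bar\delta=s\sum_{g\in P/V}g\qquad\text{for some } s\in\mathbb Z_{(p)}.$$
Since $s\,|P/V|=\varepsilon(\delta)$, Step 1 shows that $s$ is a unit.

Let $\theta:\Lambda\to\mathbb Z_{(p)}[V]$ be the map that discards all terms supported outside $V$. It is $\mathbb Z_{(p)}[V]$-linear. The augmentation of $\theta(\delta)$ is the coefficient of $1$ in $\bar\delta$, namely $s$. So $\theta(\delta)$ is a unit.

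If $\gamma\in\mathbb Z_{(p)}[V]$ and $\delta\gamma=0$, then $\theta(\delta)\gamma=0$, and hence $\gamma=0$.

**Step 3. The commutator relation.**

Since $aba^{-1}b^{-1}=1$ in $\Gamma$, there are $\lambda,\mu\in\Lambda$ and a row $v\in\Lambda^m$ with
$$(1-b,\ a-1,\ 0)=\nabla(aba^{-1}b^{-1})=(\lambda,\mu,v)\,\Psi .$$
The last $m$ columns give $v\Delta=0$, and hence $\delta v=0$. The first column gives $1-b=\lambda\nu_a+vy$. Multiplying this by $\delta(1-a)$ and using $(1-a)\nu_a=0$, we obtain
$$\delta\,(1-a)(1-b)=0 .$$
But $(1-a)(1-b)=1-a-b+ab$ is a nonzero element of $\mathbb Z_{(p)}[V]$. This contradicts Step 2. ∎

### Proof of Theorem C

Suppose that an abelian subgroup of $G$ injects into $H_1M$ and is not locally cyclic. It contains a finitely generated noncyclic group. So for some prime $p$ it contains a subgroup $L=\langle a\rangle\times\langle b\rangle$ in which each of $a,b$ has order $p$ or infinite order.

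Choose a finite connected subcomplex $M_0\subseteq M$ containing loops that represent $a$ and $b$. Choose it large enough to contain null-homotopies of $[a,b]$ and of those among $a^p,b^p$ that are trivial in $G$. The inclusion $L\to G$ then lifts to $\pi_1M_0$. The map $L\to H_1M_0$ is injective, since its composite to $H_1M$ is injective. As $M$ is two-dimensional, $H_2M_0\subseteq H_2M=0$.

Attaching 2-cells along loops whose homology classes are linearly independent over $\mathbb Z$ preserves the condition $H_2=0$, by the exact sequence of the pair. We do this twice.

First attach a cell along $a^p$ if $a$ has infinite order, and one along $b^p$ if $b$ has infinite order. In the fundamental group of the resulting complex $M_1$ we have $a^p=b^p=[a,b]=1$. The classes of $a$ and $b$ generate the subgroup $L/pL\cong(\mathbb Z/p)^2$ of $H_1M_1=H_1M_0/pL$.

Next write $H_1M_1=T\oplus\mathbb Z^r$ with $T$ finite, and attach cells along loops representing a basis of $\mathbb Z^r$. The result is a finite two-complex $M_2$ with $H_2M_2=0$ and $H_1M_2=T$. Its Euler characteristic is $1$, so collapsing a maximal tree gives a balanced presentation of $\pi_1M_2$.

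The elements $a,b$ generate a subgroup $(\mathbb Z/p)^2$ of $\pi_1M_2$ that injects into $T$. This contradicts Proposition 5.1 and proves the first assertion.

In particular, if $G$ is abelian, then it is locally cyclic. The locally cyclic groups are, up to isomorphism, the subgroups of $\mathbb Q$ and of $\mathbb Q/\mathbb Z$. Equivalently, they are the quotients of subgroups of $\mathbb Q$.

Conversely, all these groups occur, by the constructions of [RS2, §§2.2–2.3]. A nonzero subgroup $S\subseteq\mathbb Q$ is the fundamental group of a mapping telescope of circles, which is a two-complex with $H_2=0$. If $\mathbb Z\subseteq S$, attaching a 2-cell along $1\in S$ gives a two-dimensional Moore space for $S/\mathbb Z$. ∎

### Proof of Corollary D

By Theorem C, the group $G=A$ is locally cyclic, so it is either torsion or torsion-free. Corollary B applies. ∎
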